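\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\CB}{\mathcal B}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Microlocal uniqueness at a hyperbolic fixed point]{A transfer operator proof of microlocal uniqueness at a hyperbolic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

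\begin{document}

\begin{abstract}
Let $P$ be an $h$-pseudodifferential operator whose Hamiltonian flow has a hyperbolic fixed point at energy $0$. Bony, Fujii\'e, Ramond and Zerzeri proved that a microlocal solution of $(P-z)u=0$, $z=\CO(h)$, which vanishes on the incoming manifold also vanishes near the fixed point, provided $z$ stays at distance $h^N$ from a discrete set. We give a short proof, in which the only microlocal tools are the standard symbolic calculus and Egorov's theorem at fixed time. We show that a truncated propagator satisfies a Lasota--Yorke inequality on ordinary Sobolev spaces, uniformly in $h$, and converges strongly to a weighted composition operator. Its eigenvalues define the exceptional set, and the same argument locates this set up to $o(h)$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the equation $(P-z)u=0$ microlocally near the origin of $T^*\R^d$. Here $z=\CO(h)$, and $P=\op_h(p)$ is a self-adjoint operator with principal symbol
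\begin{equation}\label{p0}
p_0(x,\xi)=\xi^2-\frac14\sum_{j=1}^d\lambda_j^2x_j^2+\CO((x,\xi)^3),\qquad 0<\lambda_1\le\dots\le\lambda_d .
\end{equation}
The basic example is a Schr\"odinger operator at a non-degenerate maximum of its potential. The origin is a hyperbolic fixed point of the Hamiltonian flow, with an incoming manifold $\Lambda_-$ and an outgoing manifold $\Lambda_+$. Trajectories in $\Lambda_-$ take an infinite time to reach it. The usual propagation of singularities therefore does not tell whether a solution which vanishes on $\Lambda_-\setminus\{0\}$ has to vanish at the origin.

In dimension one this question was settled with normal forms, by B.~Helffer and J.~Sj\"ostrand \cite{HS} in the analytic category and by Y.~Colin de Verdi\`ere and B.~Parisse \cite{CP} in the smooth one. In any dimension, J.-F.~Bony, S.~Fujii\'e, T.~Ramond and M.~Zerzeri \cite[Theorem 2.1]{BFRZ} proved that the answer is positive when $z$ is at distance $h^N$ from a discrete set $\Gamma(h)$. Their proof combines a complex absorbing potential, two escape functions, a calculus at the scale $\sqrt h$, the G\aa rding and Fefferman--Phong inequalities, and a Grushin problem.

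The same authors later found a less technical argument \cite{BFRZ2}, the simplest one that we know of. They commute the equation with annihilation operators, invert the resulting system by means of an absorbing potential and two escape functions, and then study a transport equation. This identifies the exceptional set up to $o(h)$. However, it requires $z$ to be at distance $\nu h$ from an explicit set $\Gamma_0(h)$, and the distance $h^N$ is reached only near the simple points of that set.

Here we prove the full statement of \cite[Theorem 2.1]{BFRZ}, together with this refinement, without any escape function, absorbing potential, G\aa rding inequality or exotic symbol class. The idea can be seen on the model $P=\frac12(x\,hD+hD\,x)$, for which $\Lambda_+=\{\xi=0\}$ and
\[
e^{-itP/h}v(x)=e^{-t/2}v(e^{-t}x).
\]
This operator does not depend on $h$, and it multiplies the $L^2$ norm of the $k$-th derivative by $e^{-kt}$. We show that, once $\Lambda_+$ has been moved to the zero section, such a contraction holds for every $P$ near the origin, uniformly in $h$, up to derivatives of lower order. On the ordinary space $H^k$, a truncated propagator $M_h$ is thus the sum of a small operator and an operator of fixed finite rank. A solution which vanishes on $\Lambda_-\setminus\{0\}$ gives an approximate eigenvector of $M_h$, and the theorem reduces to Rouch\'e's theorem for a determinant of fixed size.

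Several ingredients come from earlier work. Commutation with operators whose symbols vanish on $\Lambda_+$ is the key idea of \cite{BFRZ2}, and it was used before by A.~Hassell, R.~Melrose and A.~Vasy \cite{HMV} and by S.~Dyatlov \cite{Dy}. Inequalities like \eqref{LY} below, and their spectral consequences, are classical for transfer operators \cite{LY,Ru,KL}; see \cite{FRS} for an approach through Egorov's theorem. Truncated quantum maps describe resonances in \cite{NSZ}, and Y.~Borns-Weil \cite{BW} computed their eigenvalues for a linear hyperbolic map of the plane. What seems to be new is to treat the quantum propagator itself, for a general $P$, as a perturbation of a classical transfer operator on a space independent of $h$.

The paper \cite{BFRZ} also contains an analytic counterpart of the uniqueness theorem, and a construction of the solution with given incoming data. We do not revisit these results.

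Section \ref{s2} contains the assumptions and the statements. In Section \ref{s3} we reduce the problem to an equation for $M_h$. In Section \ref{s4} we study this operator and prove the theorems. The standard facts that we use are stated in Appendix \ref{pdo}.

\section{Assumptions and main results}\label{s2}

\subsection{Microlocal terminology}
Functions $u$ and energies $z$ depend on $h$, which runs over a subset of $]0,1]$ accumulating at $0$. Let $u$ be bounded in $L^2(\R^d)$. A point $\rho$ lies outside the frequency set $\FS(u)$ if $\op_h(a)u=\CO(h^\infty)$ for some $a\in C_0^\infty(T^*\R^d)$ with $a(\rho)\neq0$. We say that $u=0$ microlocally in an open set if that set does not meet $\FS(u)$. The FBI transform, used in \cite{BFRZ}, defines the same frequency set (see \cite{Ma}). We write $0$ for the origin of $T^*\R^d$, and $D(0,r)$ for the disc $\{|z|<r\}$.

\subsection{The geometrical setting}
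As in \cite{BFRZ}, let $P=\op_h(p)$, where $p\sim\sum_{j\ge0}h^jp_j$ in $\CS(1)$ is real and supported in a fixed compact set, and $p_0$ satisfies \eqref{p0}. It is enough that \eqref{p0} hold after a symplectic change of variables: the linear part of that change has the same effect, and it is quantized by a metaplectic operator. We set
\[
L=\diag(\lambda_1,\dots,\lambda_d),\qquad \Phi_t=\exp(tH_{p_0}),\qquad \CU_t=e^{-itP/h}.
\]

By the stable manifold theorem there are, near $0$, two invariant Lagrangian manifolds
\[
\Lambda_\pm=\{\xi=\nabla\varphi_\pm(x)\}\subset p_0^{-1}(0),\qquad \varphi_\pm(x)=\pm\tfrac14Lx\cdot x+\CO(x^3).
\]
A trajectory which stays close enough to $0$ for all $t\le0$ (resp.\ $t\geq 0$) lies in $\Lambda_+$ (resp.\ $\Lambda_-$), and it tends to $0$ as $t\to-\infty$ (resp.\ $t\to+\infty$).

Let $\Omega$ be an open neighborhood of $0$, and let $S=\Lambda_-\cap\{|x|=\varepsilon\}$. We take $\varepsilon>0$ so small that every point of $\Lambda_-\setminus\{0\}$ close to $0$ is reached from $S$ by a piece of trajectory contained in $\Omega$. This is the only property of $S$ that we need.

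\subsection{Main results}
Given an open set $U$ with $S\subset U\subset\Omega$, we consider the problem
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
&(P-z)u=0&&\text{microlocally in }\Omega,\\
&u=0&&\text{microlocally in }U,
\end{aligned}\right.
\qquad\quad \|u\|_{L^2}\le1,\quad z\in D(0,C_0h).
\end{equation}
The first result is Theorem 2.1 of \cite{BFRZ}, with an explicit range for $\delta_0$.

\begin{theorem}\label{main}
There is a discrete set $\Gamma(h)\subset\C$, depending only on $P$, with the following properties.
\begin{enumerate}
\item For every $C_0>0$, $\#(\Gamma(h)\cap D(0,C_0h))$ is bounded as $h\to0$. For every $\delta_0<\frac12\sum_j\lambda_j$, we have $\Gamma(h)\subset\{\im z<-\delta_0h\}$ when $h$ is small enough.
\item Given $\Omega$ and $U$, there is a neighborhood $V$ of $0$ such that, for all $C_0,N>0$, any solution of \eqref{cauchy} with $\dist(z,\Gamma(h))>h^N$ is microlocally $0$ in $V$.
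\end{enumerate}
\end{theorem}

The proof also gives the refinement obtained in \cite{BFRZ2}. Let
\[
\Gamma_0(h)=\Big\{hp_1(0,0)-ih\sum_{j=1}^d\lambda_j\big(\alpha_j+\tfrac12\big);\ \alpha\in\N^d\Big\}.
\]

\begin{theorem}\label{second}
With the same $V$, for all $C_0,\nu>0$, any solution of \eqref{cauchy} with $\dist(z,\Gamma_0(h))>\nu h$ is microlocally $0$ in $V$.
\end{theorem}

No arithmetic condition is imposed on the $\lambda_j$. Complex subprincipal terms are discussed in Remark \ref{complex}.

\section{Reduction to a truncated propagator}\label{s3}

\subsection{Propagation away from the fixed point}
We start from Duhamel's formula
\begin{equation}\label{duhamel}
u-e^{itz/h}\CU_tu=\frac ih\int_0^te^{isz/h}\,\CU_s(P-z)u\,ds .
\end{equation}
Suppose that $(P-z)u=0$ microlocally near the arc $\{\Phi_{-s}(\rho);\ 0\le s\le t\}$. Since $z=\CO(h)$, Theorem \ref{egorov} shows that \eqref{duhamel} is microlocally $0$ near $\rho$. In particular, $\rho\in\FS(u)$ if and only if $\Phi_{-t}(\rho)\in\FS(u)$.

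\begin{lemma}\label{geom}
There is a neighborhood $V$ of $0$, depending only on $p_0$, $\Omega$ and $U$, such that any solution of \eqref{cauchy} satisfies $\FS(u)\cap V\subset\Lambda_+$. If moreover $0\notin\FS(u)$, then $\FS(u)\cap V=\emptyset$.
\end{lemma}

\begin{proof}
Let $W$ be the open set of points whose backward trajectory reaches $U$ without leaving $\Omega$. Then $\FS(u)\cap W=\emptyset$. Let $\CB\subset\Omega$ be a closed ball centered at $0$, so small that $\Lambda_-\cap\partial\CB\subset W$ and that the above description of $\Lambda_\pm$ applies in $\CB$.

We claim that, for a small enough $V$, the backward trajectory of any point of $V\setminus W$ stays in $\CB$. Otherwise there are points $\rho_n\notin W$ tending to $0$ whose backward trajectories first meet $\partial\CB$ at $\sigma_n=\Phi_{-t_n}(\rho_n)$. We have $\sigma_n\notin W$, and $t_n\to+\infty$ because $0$ is fixed. A limit point $\sigma$ of $(\sigma_n)$ belongs to $\partial\CB\setminus W$, and its forward trajectory stays in $\CB$. Hence $\sigma\in\Lambda_-\cap\partial\CB\subset W$, a contradiction.

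Thus any $\rho\in\FS(u)\cap V$ lies in $\Lambda_+$. Moreover the points $\Phi_{-t}(\rho)$, $t\ge0$, belong to the closed set $\FS(u)$ and tend to $0$.
\end{proof}

It remains to prove that $0\notin\FS(u)$, which is a question about germs at the origin. Let $\varphi\in C_0^\infty(\R^d;\R)$ be equal to $\varphi_+$ near $0$. We replace $u$ by $e^{-i\varphi/h}u$ and $P$ by $e^{-i\varphi/h}Pe^{i\varphi/h}$. By \eqref{phase}, this turns $\Lambda_+$ into the zero section $Z=\{\xi=0\}$ near $0$, and leaves $p_1(0,0)$ unchanged. We then multiply the symbol by a real cut-off function with small support, equal to $1$ near $0$.

These operations depend only on $P$, and we keep the same notation for the new objects. The symbol $p\in p_0+hp_1+h^2\CS(1)$ is real and compactly supported, and
\begin{equation}\label{normal}
p_0(x,0)=0\ \text{ for all }x\in\R^d,\qquad p_0(x,\xi)=Lx\cdot\xi+\xi^2+\CO((x,\xi)^3).
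\end{equation}
About $u$ we only retain that it is bounded in $L^2$ and that, in some neighborhood of $0$,
\begin{equation}\label{germ}
(P-z)u=0\ \text{ microlocally},\qquad\FS(u)\subset Z .
\end{equation}

\subsection{The operator $M_h$}
By \eqref{normal}, $Z$ is invariant, and $\Phi_t(x,0)=(f_t(x),0)$, where $f_t$ is the flow of
\[
X(x)=\partial_\xi p_0(x,0)=Lx+\CO(x^2).
\]
Fix $\tau>0$, and set $\theta=e^{-\tau\lambda_1/2}<1$. The $\xi$ component of $\Phi_\tau$ vanishes on $Z$, and $\Phi_\tau$ is the identity outside a compact set. Taylor's formula therefore gives a $d\times d$ matrix $b\in\CS(1)$ such that
\begin{equation}\label{b}
\xi\circ\Phi_\tau=b(x,\xi)\,\xi,\qquad b(0,0)=e^{-\tau L}.
\end{equation}
Choose an open ball $B\subset\R^d$ centered at $0$, so small that
\begin{equation}\label{small}
|f_{-t}(x)|\le e^{-t\lambda_1/2}|x|,\qquad\|b(\Phi_{-\tau}(x,\xi))\|\le\theta,\qquad\text{for }x,\xi\in\overline B,\ t\ge0.
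\end{equation}
Let $\chi\in C_0^\infty(B;[0,1])$ be equal to $1$ near $\theta\overline B$. We define
\[
a(x,\xi)=\chi(x)\chi(\xi),\qquad A_h=\chi(x)\chi(hD),\qquad M_h=A_h\,\CU_\tau .
\]
The operator $M_h$ is compact on $L^2$, and its range is contained in $C_0^\infty(B)$. Hence
\[
\Sigma(h)=\{\omega\in\C;\ 1-\omega M_h\text{ is not injective}\}
\]
is closed and discrete, and it is the same set whether $M_h$ acts on $L^2(\R^d)$ or on $H^k_0(B)$.

\begin{lemma}\label{fixed}
Assume \eqref{germ}, and let $\omega=e^{i\tau z/h}$. There is a function $w$, bounded in $L^2$, such that $0\in\FS(w)$ if and only if $0\in\FS(u)$, and
\[
(1-\omega M_h)A_hw=\CO(h^\infty)\quad\text{in }H^k,\text{ for every }k.
\]
\end{lemma}

\begin{proof}
We first spread the germ of $u$ along $Z$ with the propagator, as is done in \cite{BFRZ3}. Let $u_1=\op_h(\psi)u$, where $\psi=1$ near $0$ has small support. Then $\FS(u_1)\subset Z$, and $(P-z)u_1=0$ microlocally near $0$. Set $w=\CU_Tu_1$. By Theorem \ref{egorov}, $\FS(w)\subset Z$, and $0\in\FS(w)$ if and only if $0\in\FS(u)$. By \eqref{small}, we can fix $T$ so large that $(P-z)w=\CU_T(P-z)u_1$ is microlocally $0$ near $\overline B\times\{0\}$.

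We have $(1-\omega M_h)A_hw=A_hw'$, where
\[
w'=(w-\omega\,\CU_\tau w)+\omega\,\CU_\tau(1-A_h)w,\qquad\FS(w')\subset Z.
\]
Let $\rho\in\overline B\times\{0\}$. Its backward trajectory stays in $\overline B\times\{0\}$, so the first term of $w'$ is microlocally $0$ near $\rho$ by \eqref{duhamel}. So is the second one, because $a=1$ near $\Phi_{-\tau}(\rho)$. Thus $\FS(w')\cap\supp a=\emptyset$, and $A_hw'=\CO(h^\infty)$ in every $H^k$.
\end{proof}

\section{Uniqueness in the $C^\infty$ case}\label{s4}

All Sobolev spaces below are the usual ones, with no $h$ in their norms. We write $\nabla^kv$ for the vector $(D_{j_1}\cdots D_{j_k}v)_{1\le j_1,\dots,j_k\le d}$, and $\|v\|_k=\|\nabla^kv\|_{L^2}$. By Poincar\'e's inequality, this is an equivalent Hilbert norm on $H_0^k(B)$.

\subsection{The main estimate}

\begin{proposition}\label{contraction}
For every $k\ge1$ there is $C_k>0$ such that, for $h$ small enough and $v\in H^k(\R^d)$,
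\begin{equation}\label{LY}
\|M_hv\|_k\le2\theta^k\|v\|_k+C_k\|v\|_{H^{k-1}} .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{exact}, $\frac ih[P,hD_j]=-\op_h(\partial_{x_j}p)$. Theorem \ref{egorov} and Hamilton's equations give
\[
\CU_{-\tau}\,hD_j\,\CU_\tau=hD_j-\int_0^\tau\CU_{-s}\op_h(\partial_{x_j}p)\,\CU_s\,ds\ \in\ \op_h(\xi_j\circ\Phi_\tau)+h\Psi .
\]
We insert \eqref{b}, use \eqref{exact} again, and divide by $h$:
\[
Y_j:=\CU_{-\tau}D_j\,\CU_\tau\ \in\ \sum_{l=1}^d\op_h(b_{jl})D_l+\Psi .
\]
Also, $\widetilde A:=\CU_{-\tau}A_h\CU_\tau\in\op_h(a\circ\Phi_\tau)+h\Psi$, and
\[
D_{j_1}\cdots D_{j_k}M_h=\CU_\tau\,Y_{j_1}\cdots Y_{j_k}\widetilde A .
\]
Expand the product and move every $D_l$ to the right. Since $[D_l,\Psi]\subset\Psi$, each commutator removes one derivative and leaves a coefficient in $\Psi$. We obtain
\[
\CU_{-\tau}\nabla^kM_h=\Big(\op_h\big((a\circ\Phi_\tau)\,b^{\otimes k}\big)+hE\Big)\nabla^k+\sum_{|\beta|<k}E_\beta D^\beta ,
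\]
where $E$ and the $E_\beta$ have entries in $\Psi$. By \eqref{small}, the matrix $(a\circ\Phi_\tau)b^{\otimes k}$ has norm at most $\theta^k$ everywhere. The estimate follows from \eqref{norm} and the unitarity of $\CU_\tau$.
\end{proof}

Since $\|M_h\|_{L^2\to L^2}\le1$, it follows that $M_h$ is bounded on each $H^k(\R^d)$, uniformly as $h\to0$.

\subsection{The limit operator}
The operator
\[
Q=X(x)\cdot D+\tfrac1{2i}\dive X(x)+p_1(x,0)
\]
is differential of order one. Integration along its characteristics gives $e^{-i\tau Q}v=g\cdot(v\circ f_{-\tau})$, where
\[
g(x)=\exp\Big(-\int_0^\tau\big(\tfrac12\dive X+ip_1(\cdot,0)\big)(f_{-s}(x))\,ds\Big).
\]
We set $M_0v=\chi\,g\cdot(v\circ f_{-\tau})$.

\begin{lemma}\label{strong}
For every $k\geq1$, $M_h\to M_0$ strongly on $H_0^k(B)$ as $h\to0$.
\end{lemma}

\begin{proof}
Any $q\in\CS(1)$ can be written $q(x,0)+\sum_lq_l\xi_l$ with $q_l\in\CS(1)$. So \eqref{exact} gives
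\begin{equation}\label{freeze}
\|\op_h(q)v-q(\cdot,0)v\|_{L^2}\le Ch\|v\|_{H^1}.
\end{equation}
By \eqref{normal}, $p_0=\sum_lc_l\xi_l$ with $c_l\in\CS(1)$ and $c_l(x,0)=X_l(x)$. Hence
\[
h^{-1}P\in\sum_l\op_h(c_l)D_l+\op_h\Big(p_1+\frac1{2i}\sum_l\partial_{x_l}c_l\Big)+h\Psi,
\]
and \eqref{freeze} yields $\|(h^{-1}P-Q)v\|_{L^2}\le Ch\|v\|_{H^2}$. For $v\in C_0^\infty(B)$, we deduce that
\[
\CU_\tau v-e^{-i\tau Q}v=-i\int_0^\tau\CU_{\tau-s}(h^{-1}P-Q)e^{-isQ}v\,ds=\CO(h)\quad\text{in }L^2 .
\]
As $A_h\to\chi$ strongly on $L^2$, we get $M_hv\to M_0v$ in $L^2$. Since $M_hv$ is bounded in $H^{k+1}$, the convergence holds in $H^k$ by interpolation. It extends to all $v\in H_0^k(B)$ by density and uniform boundedness.
\end{proof}

The following set is closed, discrete and independent of $h$:
\[
\Sigma_0=\{e^{i\tau z/h};\ z\in\Gamma_0(h)\}=\Big\{\exp\Big(\tau\sum_j\lambda_j\big(\alpha_j+\tfrac12\big)+i\tau p_1(0,0)\Big);\ \alpha\in\N^d\Big\}.
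\]

\begin{lemma}\label{eigen}
Let $R>0$, and let $k$ be large enough. If $|\omega|\le R$ and $v=\omega M_0v$ for some non-zero $v\in H_0^k(B)$, then $\omega\in\Sigma_0$.
\end{lemma}

\begin{proof}
Choose $m\geq 1$ with $\kappa:=R\,\theta^m\sup_B|g|<1$, and take $k>m+d/2$, so that $v\in C^m(\R^d)$. Suppose that all the derivatives of $v$ of order less than $m$ vanish at $0$. Then $c=\sup_{x\neq0}|v(x)|/|x|^m$ is finite. The equation and \eqref{small} give $c\le\kappa c$, so $v=0$, which is excluded.

The Taylor expansion of $v$ at $0$ therefore has a first non-zero homogeneous term $q$, of degree less than $m$. It satisfies $q(x)=\omega g(0)q(e^{-\tau L}x)$. For any monomial $x^\alpha$ occurring in $q$, this gives $\omega=g(0)^{-1}e^{\tau\sum_j\lambda_j\alpha_j}\in\Sigma_0$.
\end{proof}

\subsection{A resolvent estimate}

\begin{proposition}\label{resolvent}
Let $R>0$ be such that $\Sigma_0$ does not meet the circle $|\omega|=R$. There are $k,n\in\N$ and $C>0$ such that, for $h$ small enough:
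\begin{enumerate}
\item $\Sigma(h)$ has at most $n$ points in the disc $|\omega|\le R$, and their distance to $\Sigma_0$ tends to $0$ with $h$;
\item if $|\omega|\le R$ and $\dist(\omega,\Sigma(h))\ge\delta>0$, then $\|(1-\omega M_h)^{-1}\|\le C\delta^{-n}$ on $H_0^k(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $k$ so large that Lemma \ref{eigen} applies and $6R\theta^k\le1$. We work in $H_0^k(B)$ with the norm $\|\cdot\|_k$. This space embeds compactly into $H^{k-1}(\R^d)$. So there is an orthogonal projection $\Pi$ of finite rank, independent of $h$, such that
\[
C_k\|(1-\Pi)v\|_{H^{k-1}}\le\theta^k\|v\|_k .
\]
By \eqref{LY}, the operator $M_h'=M_h(1-\Pi)$ satisfies $\|M_h'\|\le3\theta^k\le1/(2R)$ for small $h>0$. By Lemma \ref{strong}, this also holds for $h=0$. For $|\omega|\le R$ we can thus write
\[
1-\omega M_h=(1-\omega M_h')(1-K_h(\omega)\Pi),\qquad K_h(\omega)=\omega(1-\omega M_h')^{-1}M_h ,
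\]
where $(1-\omega M'_h)^{-1}$ and $K_h(\omega)$ are uniformly bounded. Let $F_h(\omega)$ be the determinant of $1-\Pi K_h(\omega)$ on the range of $\Pi$. It is holomorphic near the disc $|\omega|\le R$, and it vanishes exactly when $1-\omega M_h$ is not injective. At the other points,
\[
(1-K_h\Pi)^{-1}=1+K_h(1-\Pi K_h)^{-1}\Pi,
\]
the last inverse being taken on the range of $\Pi$. Cramer's rule gives
\begin{equation}\label{cramer}
\|(1-\omega M_h)^{-1}\|\le C|F_h(\omega)|^{-1}.
\end{equation}

Each term of the Neumann series for $K_h(\omega)$ converges strongly as $h\to0$, by Lemma \ref{strong}, and the series is dominated by a geometric one. Since $\Pi$ is fixed and of finite rank, $F_h\to F_0$ uniformly in the disc. By Lemma \ref{eigen}, the zeros of $F_0$ belong to $\Sigma_0$, so none of them lies on the circle. Let $n$ be their number, counted with multiplicity. By Rouch\'e's theorem, $F_h$ has exactly $n$ zeros $\omega_1(h),\dots,\omega_n(h)$ in the disc for small $h$, and they approach those of $F_0$. This proves (1).

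Finally, the function $F_h(\omega)^{-1}\prod_j(\omega-\omega_j(h))$ is holomorphic in the disc and uniformly bounded on the circle. By the maximum principle it is uniformly bounded in the disc, and (2) follows from \eqref{cramer}.
\end{proof}

\subsection{Proof of the theorems}
Let $u$ be a solution of \eqref{cauchy}, and let $\omega=e^{i\tau z/h}$. Then $e^{-\tau C_0}\le|\omega|\le e^{\tau C_0}$. We apply Proposition \ref{resolvent} with some $R>e^{\tau C_0}$. Suppose that
\begin{equation}\label{far}
\dist(\omega,\Sigma(h))\ge ch^N
\end{equation}
for some $c,N>0$. Since $A_hw\in H^k_0(B)$, Lemma \ref{fixed} gives
\[
\|A_hw\|_k\le Ch^{-nN}\|(1-\omega M_h)A_hw\|_k=\CO(h^\infty).
\]
Hence $0\notin\FS(w)$, so that $0\notin\FS(u)$. By Lemma \ref{geom}, the original solution is microlocally $0$ in $V$.

It remains to check \eqref{far}. We use the inequality $|e^\zeta-1|\ge c\min(1,|\zeta|)$, valid for $|\im\zeta|\le\pi$. It implies
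\begin{equation}\label{exp}
|e^{i\tau z'/h}-\omega|\ge c\min\big(1,|z'-z|/h\big)\qquad\text{if }\ \tau|\re(z'-z)|\le\pi h,
\end{equation}
where $c>0$ now depends on $\tau$ and $C_0$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\tau=1$ and define the discrete set
\[
\Gamma(h)=\{z\in\C;\ e^{iz/h}\in\Sigma(h)\}.
\]
Each point of $\Sigma(h)$ has at most $1+C_0/\pi$ preimages in $D(0,C_0h)$. So the bound on the cardinality follows from Proposition \ref{resolvent} (1). The elements of $\Sigma_0$ have modulus at least $e^{\sum_j\lambda_j/2}$. Thus, for $\delta_0<\frac12\sum_j\lambda_j$ and $h$ small, the same proposition shows that $\Sigma(h)$ does not meet the disc $|\omega|\le e^{\delta_0}$. This means that $\Gamma(h)\subset\{\im z<-\delta_0h\}$, and (1) is proved.

Since $0\notin\Sigma(h)$, every point of $\Sigma(h)$ can be written $e^{iz'/h}$ with $z'\in\Gamma(h)$ and $|\re(z'-z)|\le\pi h$. If $\dist(z,\Gamma(h))>h^N$, then \eqref{exp} gives \eqref{far}, and (2) follows.
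\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take $\tau$ such that $\tau(C_0+|p_1(0,0)|)\le\pi$. Then \eqref{exp} applies to every $z'\in\Gamma_0(h)$, and it shows that $\dist(\omega,\Sigma_0)$ is bounded below by a positive constant. By Proposition \ref{resolvent} (1) and the choice of $R$, the same is true of $\dist(\omega,\Sigma(h))$ for small $h$. So \eqref{far} holds.
\end{proof}

\begin{remark}
The set $\Gamma(h)$ is $2\pi h$-periodic only because time has been made discrete. One may delete its points with $|\re z-hp_1(0,0)|>h$. The remaining points in $D(0,C_0h)$ are then within $o(h)$ of $\Gamma_0(h)$, and Theorem \ref{main} still holds. Indeed, for those $h$ such that $|\re z-hp_1(0,0)|\le h/2$, the deleted points are at distance at least $h/2$ from $z$. For the other values of $h$, Theorem \ref{second} applies.
\end{remark}

\begin{remark}\label{complex}
As in \cite[Remark 2.4]{BFRZ}, one can allow $p=p_0+hp_1+h^{1+\epsilon}p_2$, with $\epsilon>0$, $p_0$ real, and $p_1(x,\xi)$, $p_2(x,\xi,h)$ complex symbols in $\CS(1)$. Then $P-P^*=\CO(h)$, so $\|\CU_t\|\le e^{C|t|}$. This bound is all that the usual proof of Theorem \ref{egorov} needs from self-adjointness. The factor $2$ in \eqref{LY} becomes $2e^{C\tau}$, which is still independent of $k$, and the errors $\CO(h)$ in the proof of Lemma \ref{strong} become $o(1)$. The rest of the argument is unchanged, and one gets $\Gamma(h)\subset\{\im z<h(\im p_1(0,0)-\delta_0)\}$.
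\end{remark}

\appendix
\section{Tools from $h$-pseudodifferential calculus}\label{pdo}

The following facts can be found in \cite{DS,Ma,Zw}. The class $\CS(1)$ consists of the scalar or matrix valued functions $a(x,\xi,h)$ which are bounded, as well as all their derivatives in $(x,\xi)$, uniformly in $h$. We denote by $\op_h$ the Weyl quantization, and we set $\Psi=\op_h(\CS(1))$ and $D=-i\partial_x$.

Operators in $\Psi$ are uniformly bounded on $L^2$. One has $\op_h(a)^*=\op_h(a^*)$ and $\op_h(a)\op_h(a')\in\op_h(aa')+h\Psi$. Differentiating the kernel gives the exact formulas
\begin{equation}\label{exact}
[D_j,\op_h(a)]=\op_h(D_{x_j}a),\qquad\op_h(a\xi_j)=\op_h(a)hD_j+\tfrac h2\op_h(D_{x_j}a).
\end{equation}
In particular, $P$ and $\CU_t$ act on each $H^k$. If $c>\sup\|a\|$, then $c^2-a^*a=e^*e$ for some $e\in\CS(1)$, and therefore
\begin{equation}\label{norm}
\|\op_h(a)\|_{L^2\to L^2}^2\le c^2+\CO(h).
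\end{equation}

For $a\in\CS(1)$, one has $\FS(\op_h(a)u)\subset\FS(u)$, and $\op_h(a)u=0$ microlocally in any open set where $a=\CO(h^\infty)$. If $a\in C_0^\infty$ and $\supp a\cap\FS(u)=\emptyset$, then $\op_h(a)u=\CO(h^\infty)$ in every $H^k$. The same holds for the standard quantization of $a$, such as the operator $A_h$ above. Its Weyl symbol lies in $a+h\CS(1)$, and equals $1+\CO(h^\infty)$ in the interior of $\{a=1\}$.

For $a\in\CS(1)$ and $\varphi\in C_0^\infty(\R^d;\R)$,
\begin{equation}\label{phase}
e^{-i\varphi/h}\op_h(a)e^{i\varphi/h}\in\op_h\big(a(x,\xi+\nabla\varphi(x))\big)+h^2\Psi ,
\end{equation}
and multiplication by $e^{-i\varphi/h}$ moves frequency sets by $(x,\xi)\mapsto(x,\xi-\nabla\varphi(x))$.

\begin{theorem}[Egorov; see {\cite[Chapter 11]{Zw}} and {\cite[Chapter IV]{Ro}}]\label{egorov}
Let $p\in p_0+h\CS(1)$ be real and supported in a fixed compact set, and let $a\in\CS(1)$. Then
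\[
\CU_{-t}\op_h(a)\,\CU_t=\op_h(a_t),\qquad a_t\in a\circ\Phi_t+h\CS(1).
\]
If $a\in C_0^\infty$, then $a_t$ and all its derivatives are $\CO(h^\infty)$ outside any neighborhood of $\Phi_{-t}(\supp a)$. These statements are locally uniform in $t$. In particular, $\FS(\CU_tu)=\Phi_t(\FS(u))$.
\end{theorem}

\end{document}
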